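\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}
\def\d{{\,\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Regularity and strain blow-up in magnetoelasticity]{Regularity and strain blow-up in magnetoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

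\begin{document}

\begin{abstract}
We determine when linear magnetoelasticity describes the ground states of the nonlinear Eulerian--Lagrangian theory uniformly in the body. If the limiting magnetization has no Bloch point, then for small values of the strain parameter the nonlinear minimizers are $C^{1,\alpha}$ diffeomorphisms, satisfy the Euler--Lagrange equations, and converge in $C^{1,\alpha}$. If it has a Bloch point, and the stored energy is locally Lipschitz where the determinant is positive, then the maximal strain near that point tends to infinity as the parameter tends to zero. In the absence of Bloch points, and hence always in the plane, we also obtain existence of minimizers with no convexity assumption, the first correction to the minimal energy and, at nondegenerate minimizers, convergence rates.
\end{abstract}

\maketitle

\section{Introduction}

A ferromagnetic body changes its shape when its magnetization turns, and straining the body moves the magnetization. Two variational theories describe this coupling. In the nonlinear theory of Brown \cite{Brown}, the magnetization is defined on the deformed body and its length is prescribed per unit mass. In the linear theory common in applications, see e.g.\ \cite{DJ}, it is a unit vector field on the undeformed body. The second theory presupposes that the strain is small at every point.

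Minimizers of the nonlinear energy are known to exist under polyconvexity or with second gradients \cite{RL,KSZ,BHM,BDK,Bre}, and homeomorphic minimizers are obtained in \cite{DS}. Almi, Kru\v{z}\'{\i}k, and Molchanova \cite{AKM} derived the linear theory as a $\Gamma$-limit, in the spirit of \cite{DNP}, and proved that displacements converge in $W^{1,2}$; see \cite{CDDR} for a combination with homogenization. These results control the strain only in the mean. To our knowledge, it has remained unknown whether minimizers have small, or even bounded, strain, and whether they solve the equilibrium equations. Such questions are notoriously hard already in elasticity \cite{Ball}. There, answers for small data are obtained by comparing competitors with a regular equilibrium \cite{Zhang,NS,SS,CK}.

This paper settles the question of uniformly small strain for the model of \cite{AKM} with smooth data. The answer is not the one suggested by elasticity: there is exactly one obstruction, and it is topological.

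Let $d\in\{2,3\}$ and let $\Om\subset\R^d$ be a bounded smooth domain with outer normal $\nu$. For $\eps\in(0,1]$, a state consists of a displacement $u$, with deformation $y=id+\eps u$, and a magnetization $m$ on $y(\Om)$ subject to the Heisenberg constraint
\begin{equation}\label{e:heis}
|M|=1\quad\text{a.e.\ in }\Om,\qquad\text{where } M:=(m\circ y)\det\nabla y .
\end{equation}
With $E(M):=\frac1dI-M\otimes M$, its energy is
\begin{equation}\label{e:energy}
\begin{aligned}
\cF_\eps(u,m):={}&\frac1{\eps^2}\int_\Om\Phi\big(e^{\eps E(M)}\nabla y\big)+\frac12\int_{y(\Om)}|\nabla m|^2+\frac{\mu_0}2\int_{\R^d}|\nabla\psi_m|^2\\
&-\int_\Om f\cdot u-\int_{y(\Om)}h\cdot m .
\end{aligned}
\end{equation}
The terms are the elastic, exchange, magnetostatic, loading, and Zeeman energies. The potential $\psi_m$ solves $\mu_0\Delta\psi_m=\Div(\chi_{y(\Om)}m)$ with $\nabla\psi_m\in L^2$. The linear energy is, with $\bbC:=D^2\Phi(I)$,
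\begin{equation}\label{e:energy0}
\begin{aligned}
\cF_0(u,m):={}&\frac12\int_\Om\bbC(\nabla u+E(m)):(\nabla u+E(m))+\frac12\int_\Om|\nabla m|^2\\
&+\frac{\mu_0}2\int_{\R^d}|\nabla\psi_m|^2-\int_\Om (f\cdot u+h\cdot m) .
\end{aligned}
\end{equation}
On the Borel function $\Phi\colon\R^{d\times d}\to[0,\infty]$ we assume, for some $p>d$ and $c>0$:
\begin{enumerate}
\item[(a)] $\Phi(RF)=\Phi(F)$ for all $R\in SO(d)$;
\item[(b)] $\Phi$ vanishes on $SO(d)$ and is smooth near $SO(d)$;
\item[(c)] $\Phi(F)\ge c\,g(\dist(F,SO(d)))$, where $g(t):=t^2+t^p$.
\end{enumerate}
No convexity and no upper bound are required. The force $f$ is smooth on $\overline\Om$, and the field $h$ is bounded on $\R^d$ together with all its derivatives.

The body may be clamped or free. Let $\Gamma$ be a union of components of $\partial\Om$. If $\Gamma\ne\emptyset$, we fix $w\in C^\infty(\overline\Om;\R^d)$ and put $V:=\{v\in W^{1,2}(\Om;\R^d):v=0\text{ on }\Gamma\}$. If $\Gamma=\emptyset$, we put $w=0$ and let $V$ consist of the $v\in W^{1,2}(\Om;\R^d)$ for which $\int_\Om v=0$ and $\int_\Om\nabla v$ is symmetric. The class $\cA_\eps$ of admissible states consists of the pairs $(u,m)$ such that
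\begin{gather*}
u\in(w+V)\cap W^{1,p},\qquad \det\nabla y>0\text{ a.e.},\qquad y\text{ is a.e.\ injective},\\
m\in W^{1,2}(y(\Om)\setminus y(\partial\Om);\R^d),\qquad\text{and \eqref{e:heis} holds}.
\end{gather*}
Here $y$ is the continuous representative, and $y(\Om)\setminus y(\partial\Om)$ is open and of full measure in $y(\Om)$ \cite{BDK}. If $\Gamma=\emptyset$, we also ask that $\int_\Om\nabla y$ be positive semidefinite; the conditions then serve to fix the position and orientation of the free body. We set
\[
\cA_0:=(w+V)\times W^{1,2}(\Om;\bbS^{d-1}),\qquad s_\eps:=\inf_{\cA_\eps}\cF_\eps\quad(\eps\ge0),
\]
and denote by $\cK$ the set of minimizers of $\cF_0$ in $\cA_0$.

If $(u_0,m_0)\in\cK$, then $m_0$ is continuous on $\overline\Om$ except at finitely many interior points, its \emph{Bloch points}. There are none if $d=2$ (Proposition~\ref{p:limit}). Every sequence of minimizers $(u_\eps,m_\eps)$ of $\cF_\eps$ with $\eps\to0$ has a subsequence along which
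\begin{equation}\label{e:conv}
u_\eps\rightharpoonup u_0\ \text{ in }W^{1,2},\qquad M_\eps\to m_0\ \text{ in }L^2,\qquad (u_0,m_0)\in\cK .
\end{equation}
We fix an arbitrary $\alpha\in(0,1)$. Our main result is the following dichotomy.

\begin{theorem}\label{t:dichotomy}
Assume {\rm(a)--(c)}, and let $(u_\eps,m_\eps)$ be a sequence of minimizers satisfying \eqref{e:conv}.
\begin{enumerate}
\item[(i)] Suppose that $m_0$ has no Bloch point. Then, for small $\eps$, the map $y_\eps$ is a $C^{1,\alpha}$ diffeomorphism of $\overline\Om$ onto its image, $m_\eps$ is of class $C^{1,\alpha}$ up to the boundary, the Euler--Lagrange equations {\rm(}\eqref{e:S1}--\eqref{e:S3} with $\Lambda=0${\rm)} hold, and
\[
\|u_\eps-u_0\|_{C^{1,\alpha}(\overline\Om)}+\|M_\eps-m_0\|_{C^{1,\alpha}(\overline\Om)}\le C\big(\eps^{1-\alpha}+\|M_\eps-m_0\|_{L^2}\big).
\]
In particular, $\|\nabla y_\eps-I\|_{L^\infty}\le C\eps$.
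\item[(ii)] Suppose that $b$ is a Bloch point of $m_0$, and let $B_r(b)\Subset\Om$. Then
\[
\liminf_{\eps\to0}\,\esssup_{B_r(b)}\,\dist(\nabla y_\eps,SO(3))>0 .
\]
If $\Phi$ is finite and locally Lipschitz on $\{\det F>0\}$, then
\[
\lim_{\eps\to0}\,\esssup_{B_r(b)}\Big(|\nabla y_\eps|+\frac1{\det\nabla y_\eps}\Big)=\infty .
\]
\end{enumerate}
\end{theorem}

Under (a)--(c) the energy need not be weakly lower semicontinuous, so the direct method does not apply. The next theorem gives existence nonetheless. It also identifies the first effect of the magnetic stresses, which are absent from $\cF_0$. For smooth $(u,m)\in\cA_0$, write $E=E(m)$ and $A=\nabla u+E$, and define
\begin{align*}
\cF_1(u,m):={}&\int_\Om\Big(\bbC A:\big(E\nabla u+\tfrac12E^2\big)+\tfrac16D^3\Phi(I)[A,A,A]-(\nabla h\,u)\cdot m\Big)\\
&-\int_\Om\big(\nabla m^T\nabla m+\tfrac12|\nabla m|^2I+\nabla\psi_m\otimes m\big):\nabla u\\
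&+\mu_0\int_{\R^d}\big(\nabla\psi_m\otimes\nabla\psi_m-\tfrac12|\nabla\psi_m|^2I\big):\nabla u .
\end{align*}
In the last integral $u$ is extended to a compactly supported Lipschitz map. The choice of extension is immaterial, since the Maxwell stress is divergence-free outside $\overline\Om$.

\begin{theorem}\label{t:existence}
Assume {\rm(a)--(c)}, and suppose that no element of $\cK$ has a Bloch point, as is always the case if $d=2$. Then for all small $\eps$ the infimum $s_\eps$ is attained, and every minimizer has the regularity stated in Theorem~\ref{t:dichotomy}{\rm(i)}. Moreover,
\[
s_\eps=s_0+\eps\min_{\cK}\cF_1+o(\eps),
\]
and every limit \eqref{e:conv} of minimizers minimizes $\cF_1$ over $\cK$.
\end{theorem}

\begin{theorem}\label{t:rate}
In the situation of Theorem~\ref{t:dichotomy}{\rm(i)}, suppose that the second variation \eqref{e:Q} of $\cF_0$ at $(u_0,m_0)$ is coercive. Then
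\[
\|(u_\eps-u_0,M_\eps-m_0)\|_{W^{1,2}(\Om)}\le C\eps,\qquad
\|(u_\eps-u_0,M_\eps-m_0)\|_{C^{1,\alpha}(\overline\Om)}\le C\eps^{1-\alpha}.
\]
Furthermore, there is $\delta>0$ such that, for small $\eps$, no other minimizer satisfies $\|M-m_0\|_{L^2}<\delta$.
\end{theorem}

Both alternatives of Theorem~\ref{t:dichotomy} occur in every three-dimensional body. The second field below is suggested by the gradient fields used in \cite{PSG} to stabilize a Bloch point.

\begin{proposition}\label{p:examples}
Let $d=3$, $e\in\bbS^2$, $x_0\in\Om$, and let $t$ be large. If $h=te$ in $\Om$, then no element of $\cK$ has a Bloch point. If $h(x)=t(x-x_0)$ in $\Om$, then every element of $\cK$ has one.
\end{proposition}

The regularity and existence statements come from one replacement principle (Proposition~\ref{p:replace}): a state of bounded energy whose magnetization is $L^2$-close to that of a smooth critical point of $\cF_0$ can be replaced by a regular state without raising the energy. Comparison with a regular solution is the idea of \cite{Zhang}, and its combination with geometric rigidity appears in \cite{SS}. Three further difficulties arise here.

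First, $\cF_0$ is not convex and its minimizers may be degenerate. We therefore construct the regular state in a strong auxiliary field that points along the magnetization of the given competitor, a device akin to the selection principle of \cite{CL}. Second, by \eqref{e:heis} the exchange energy contains the singular perturbation $\eps^2|\nabla\Div u|^2$. The required $\eps$-uniform Schauder estimates are proved in Section~\ref{s:schauder} by the scaling method of \cite{Simon}. Third, the two magnetizations are defined on different sets, one of which may be very rough. This is handled by the truncation of Section~\ref{s:compact}.

The mechanism behind Theorem~\ref{t:dichotomy}(ii) is different. Exchange favours a short magnetization at a Bloch point, as is familiar from models with variable length \cite{EV}. By \eqref{e:heis}, the magnetization can shorten only if the material expands. The proofs are completed in Section~\ref{s:proofs}.

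\begin{remark}[Scope]
In the presence of Bloch points, minimizers are provided for polyconvex energies by \cite{Bre}. In that case we do not decide whether the strain is already unbounded for fixed $\eps$, nor whether minimizers are regular away from the Bloch points. Unlike \cite{AKM}, we exclude corners and junctions between clamped and free boundary, where the strain is in general unbounded even in linear elasticity.
\end{remark}

\section{Auxiliary results}

We write $\|\cdot\|_r$ for the norm of $L^r(\Om)$, $|\cdot|_\alpha$ and $|\cdot|_{1,\alpha}$ for those of $C^\alpha(\overline\Om)$ and $C^{1,\alpha}(\overline\Om)$, and $[\cdot]_\alpha$ for the H\"older seminorm. We put $q:=d/(1-\alpha)$. Constants are independent of $\eps$ unless stated otherwise. By (a)--(c), $\bbC A$ is symmetric and depends only on $\operatorname{sym}A$, and $\bbC A:A\ge c|\operatorname{sym}A|^2$. Korn's inequality holds in $V$.

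By the area formula, the Zeeman energy equals $-\int_\Om(h\circ y)\cdot M$, and
\begin{equation}\label{e:dual}
\frac{\mu_0}2\int_{\R^d}|\nabla\psi_m|^2=\max_{\nabla\varphi\in L^2(\R^d)}\Big\{\int_\Om M\cdot(\nabla\varphi)\circ y-\frac{\mu_0}2\int_{\R^d}|\nabla\varphi|^2\Big\}.
\end{equation}
Dirichlet integrals are pulled back by means of the bilinear form
\[
a(F)[P,Q]:=(\det F)\,(PF^{-1}):(QF^{-1}),
\]
where gradients of scalars are regarded as rows.

We use the following classical facts; see \cite{ADN,GM,Galdi}.
\begin{enumerate}
\item[(E1)] If $v\in V$ and $\int_\Om\bbC\nabla v:\nabla v'=\int_\Om(F:\nabla v'+f'\cdot v')$ for all $v'\in V$, then $|v|_{1,\alpha}\le C(|F|_\alpha+\|f'\|_q)$ and $\|v\|_{W^{1,r}}\le C(\|F\|_r+\|f'\|_r)$ for $2\le r<\infty$. The same is true for $1-\Delta$ with the natural boundary condition. The usual local and higher-order versions hold as well.
\item[(E2)] If $(v,\pi)\in V\times L^2$ solves the Stokes-type equation \eqref{e:L1} below, $F$ is smooth, and $\Div v\in W^{s,2}$ for an integer $s\geq1$, then $v\in W^{s+1,2}$ and $\pi\in W^{s,2}$.
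\item[(E3)] On a bounded Lipschitz domain, every $\varphi\in L^2$ of mean zero equals $\Div X$ for some $X\in W^{1,2}_0$ with $\|\nabla X\|_{L^2}\le C\|\varphi\|_{L^2}$. The constant is invariant under dilations, and $X\in C_c^\infty$ if $\varphi\in C_c^\infty$.
\item[(E4)] The operator $\nabla\Delta^{-1}\Div$ is bounded on $L^r(\R^d;\R^d)$ for $1<r<\infty$. It is also bounded on the space $\mathcal P$ of fields in $L^2(\R^d;\R^d)$ whose restrictions to $\Om$ and to $\R^d\setminus\overline\Om$ have finite $C^\alpha$ norm, and on its analogues of higher order.
\end{enumerate}

\begin{lemma}\label{l:rigidity}
Let $\phi\in V\cap W^{1,p}$. If $\Gamma=\emptyset$, assume that $\int_\Om(I+\nabla\phi)$ is positive semidefinite. Then
\[
\int_\Om g(|\nabla\phi|)\le C\int_\Om g\big(\dist(I+\nabla\phi,SO(d))\big).
\]
\end{lemma}

\begin{proof}
Let $r\in\{2,p\}$ and $\kappa:=\|\dist(I+\nabla\phi,SO(d))\|_r$. Geometric rigidity \cite{FJM,CS} gives $R\in SO(d)$ with $\|I+\nabla\phi-R\|_r\le C\kappa$, so it suffices to show $|R-I|\le C\kappa$. If $\Gamma\neq\emptyset$, the Poincar\'e and trace inequalities give $\|(I-R)x-c\|_{L^r(\Gamma)}\le C\kappa$ for some $c\in\R^d$, and $\Gamma$ lies in no hyperplane. If $\Gamma=\emptyset$, the mean $A$ of $I+\nabla\phi$ is symmetric and positive semidefinite, so $|A-I|\le|A-R|\le C\kappa$.
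\end{proof}

The next statement is known for rigid ferromagnets \cite{HK,Huber}. The elastic term only adds a perturbation of lower order.

\begin{proposition}\label{p:limit}
The set $\cK$ is nonempty and weakly compact in $W^{1,2}$. If $(u_0,m_0)\in\cK$, then $m_0$ is continuous on $\overline\Om$ outside a finite subset of $\Om$, which is empty if $d=2$. On small spheres around each point of this subset, $m_0$ has degree $\pm1$. If the subset is empty, then $u_0$ and $m_0$ are smooth on $\overline\Om$.
\end{proposition}

\begin{proof}
The first assertion follows by the direct method. By (E1) and (E4), $\nabla u_0$ and the stray fields of all unit vector fields are bounded in $L^{2d}$. Hence, if $n\in W^{1,2}(\Om;\bbS^{d-1})$ agrees with $m_0$ outside a ball $B_r$ with $r\le1$, then $\cF_0(u_0,m_0)\le\cF_0(u_0,n)$ gives
\begin{equation}\label{e:almost}
\int_{\Om\cap B_r}|\nabla m_0|^2\le\int_{\Om\cap B_r}|\nabla n|^2+C\big(r^{d-1/2}+\|h\|_\infty r^d\big),
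\end{equation}
with $C$ independent of $h$. The even reflection of $m_0$ across $\partial\Om$ in normal coordinates satisfies the same inequality for a Lipschitz metric, because each half of a competitor is a competitor; see \cite[Section 2]{Huber}.

For such almost minimizers the following is known \cite{SU,Luckhaus,HK}. The scaled energy is almost monotone. Blow-ups at any point subconverge strongly in $W^{1,2}_{\rm loc}$ to a $0$-homogeneous minimizing map, and locally uniformly where that map is continuous. The map $m_0$ is H\"older continuous near every point with a constant blow-up. The remaining points form a discrete set if $d=3$, and there are none if $d=2$.

By \cite{BCL}, every nonconstant $0$-homogeneous minimizing map $\R^3\to\bbS^2$ is $Rx/|x|$ with $R\in O(3)$. This gives the degree. It also excludes singular points on $\partial\Om$, where blow-ups are even with respect to a plane.

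Finally, $m_0$ solves $-\Delta m_0=|\nabla m_0|^2m_0+\tilde f$ with $\partial_\nu m_0=0$ and $\tilde f\in\bigcap_{r<\infty}L^r$. If it is H\"older continuous on $\overline\Om$, then it is of class $C^{1,\alpha}(\overline\Om)$ \cite{Huber}. Smoothness follows by iterating (E1) and (E4).
\end{proof}

\section{Compactness}\label{s:compact}

The following proposition is essentially contained in \cite{AKM}. We include a proof, since we allow $\Gamma=\emptyset$ and assume no blow-up of $\Phi$ under compression.

\begin{proposition}\label{p:compact}
For every $K$ and small $\eps$, all $(u,m)\in\cA_\eps$ with $\cF_\eps(u,m)\le K$ satisfy
\begin{equation}\label{e:apriori}
\frac1{\eps^{2}}\int_\Om g(\eps|\nabla u|)+\int_{y(\Om)}|\nabla m|^2\le C_K,\qquad\|y-id\|_\infty\le C_K\eps^{2/p}.
\end{equation}
Moreover, $s_\eps\to s_0$. If $\cF_\eps(u_\eps,m_\eps)\to s_0$, then along a subsequence \eqref{e:conv} holds and $m_\eps\to m_0$ strongly in $W^{1,2}_{\rm loc}(\Om)$.
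\end{proposition}

We first show how to transfer a magnetization to the reference configuration. The starting point is the usual Lipschitz truncation, as in \cite{FJM}.

\begin{lemma}\label{l:trunc}
Let $\lambda>0$ be sufficiently small. Let $(u,m)\in\cA_\eps$ satisfy \eqref{e:apriori}, with $\eps$ small in terms of $\lambda$ and $K$. Then there are a closed set $G\subset\overline\Om$, an open set $U$ with $G\cap\Om\subset U\subset\Om$, and a map $z\colon\R^d\to\R^d$ such that:
\begin{enumerate}
\item[(1)] $\int_{\Om\setminus G}(1+|\nabla y|)^p\le C_\lambda\int_{\{|\nabla y-I|>\lambda/2\}}|\nabla y-I|^p$;
\item[(2)] $z=y$ on $G$ and $\|z-id\|_{W^{1,\infty}(\R^d)}\le C\lambda$;
\item[(3)] there is an extension operator $W^{1,2}(U)\to W^{1,2}(\Om)$ of norm at most $C$ which does not increase the supremum norm;
\item[(4)] there are $\rho\in W^{1,2}(U;[\frac12,2])$ and $n\in W^{1,2}(U;\R^d)$ with $|n|\le1$, such that $\rho=1/\det\nabla y$ and $n=M$ a.e.\ on $G$, and
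\[
\int_{y(\Om)}|\nabla m|^2\ge\int_U\Big(a(\nabla z)[\nabla\rho,\nabla\rho]+\rho^2a(\nabla z)[\nabla n,\nabla n]\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\phi:=y-id$, and let $G$ be the set of points of $\overline\Om$ at which the maximal function of $\chi_\Om|\nabla\phi|^p$ is at most $\lambda^p$. The weak-type estimate gives (1). In particular, $\dist(\cdot,G)$ is uniformly small on $\overline\Om$ when $\eps$ is small. Since $p>d$, Morrey's inequality gives
\[
|\phi(x)-\phi(x')|\le C\lambda|x-x'|\qquad\text{for all }x\in G,\ x'\in\overline\Om .
\]
Let $z-id$ be a Lipschitz extension of $\phi|_G$ satisfying (2). Then $|y-z|\le C\lambda\dist(\cdot,G)$ on $\overline\Om$. Define
\[
U:=\{x\in\Om:\ \dist(x,G)<2\dist(x,\partial\Om)\}.
\]
In normal coordinates $x=x'-t\nu(x')$, the function $2t-\dist(x,G)$ is Lipschitz and has slope at least $1$ in $t$. Thus $\Om\setminus U=\{0<t\le\omega(x')\}$, where $\omega\geq0$ is small and has Lipschitz constant at most $C$. The reflection $t\mapsto2\omega(x')-t$ proves (3).

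Let $x\in U$ and $x'\in\partial\Om$. Then $\dist(x',G)\le3|x-x'|$, so for small $\lambda$
\[
|y(x')-z(x')|\le3C\lambda|x-x'|<|z(x)-z(x')|.
\]
Hence the linear homotopy between $z$ and $y$ avoids $z(x)$ on $\partial\Om$, and $\deg(y,\Om,z(x))=1$. Therefore $z(U)\subset y(\Om)\setminus y(\partial\Om)$, and $\mu:=m\circ z$ belongs to $W^{1,2}(U)$. Set
\[
\rho:=\min\{2,\max\{|\mu|,\tfrac12\}\},\qquad n:=\mu/\max\{|\mu|,\tfrac12\}.
\]
For every directional derivative $\partial$ we have $|\partial\mu|^2\ge|\partial\rho|^2+\rho^2|\partial n|^2$ a.e. The change of variables by $z$ gives (4).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:compact}]
The Zeeman energy is bounded, and (c) gives
\[
\Phi(e^{\eps E(M)}\nabla y)\ge c\,g\big(\dist(I+\eps\nabla(u-w),SO(d))\big)-C\eps^2 .
\]
Lemma~\ref{l:rigidity} and the Poincar\'e and Morrey inequalities yield \eqref{e:apriori}. If $(u,n)\in\cA_0$ with $u$ smooth, then $m:=(n/\det\nabla y)\circ y^{-1}$ is admissible for small $\eps$, and $\cF_\eps(u,m)\to\cF_0(u,n)$. By density, $\limsup s_\eps\le s_0$.

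Now let $\cF_\eps(u_\eps,m_\eps)\le K$. By Lemma~\ref{l:trunc}, $M_\eps$ agrees, outside a set of measure $O(\eps^2)$, with a sequence bounded in $W^{1,2}(\Om)$. Along a subsequence, therefore, $u_\eps\rightharpoonup u_0$ in $W^{1,2}$ and $M_\eps\to m_0$ in $L^2$, with $(u_0,m_0)\in\cA_0$. By the degree argument above, every compact subset of $\Om$ eventually lies in $y_\eps(\Om)\setminus y_\eps(\partial\Om)$. Since $\int|m_\eps|=|\Om|$ and $\int m_\eps\cdot\eta=\int_\Om M_\eps\cdot\eta\circ y_\eps$ for test fields $\eta$, we get $m_\eps\rightharpoonup m_0$ in $W^{1,2}_{\rm loc}(\Om)$.

It follows that the exchange energy is lower semicontinuous. So is the magnetostatic energy, by \eqref{e:dual} with smooth $\varphi$. Next, $e^{\eps E(M_\eps)}\nabla y_\eps=I+\eps A_\eps$ with $A_\eps\rightharpoonup\nabla u_0+E(m_0)$ in $L^2$. Taylor's formula on $\{|A_\eps|\le\eps^{-1/2}\}$ and convexity give lower semicontinuity of the elastic energy. The remaining two terms converge.

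Hence $s_\eps\to s_0$. If $\cF_\eps(u_\eps,m_\eps)\to s_0$, then $(u_0,m_0)\in\cK$ and each term converges separately. Convergence of the exchange energy makes the convergence of $m_\eps$ strong in $W^{1,2}_{\rm loc}(\Om)$.
\end{proof}

\section{Uniform Schauder estimates}\label{s:schauder}

This section concerns the quadratic form $\int_\Om(\bbC\nabla v:\nabla v+\eps^2|\nabla\Div v|^2)$. We treat the divergence as a separate unknown $\vartheta$, with multiplier $\pi$, and consider the system
\begin{align}
&\int_\Om(\bbC\nabla v+\pi I):\nabla v'=\int_\Om F:\nabla v'&&\text{for all }v'\in V,\label{e:L1}\\
&\Div v-\vartheta=k,\quad\int_\Om(\eps^2\nabla\vartheta\cdot\nabla\varphi-\pi\varphi)=\eps\int_\Om Y\cdot\nabla\varphi&&\text{for all }\varphi\in W^{1,2}(\Om).\label{e:L2}
\end{align}

\begin{proposition}\label{p:schauder}
For $\eps\in(0,1]$ and $F,k,Y\in L^2$, the system \eqref{e:L1}--\eqref{e:L2} has a unique solution $(v,\vartheta,\pi)\in V\times W^{1,2}\times L^2$. It satisfies
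\begin{align}
\|v\|_{W^{1,2}}+\|\vartheta\|_2+\eps\|\nabla\vartheta\|_2+\|\pi\|_2&\le C(\|F\|_2+\|k\|_2+\|Y\|_2),\label{e:est2}\\
|v|_{1,\alpha}+|\vartheta|_\alpha+\eps|\nabla\vartheta|_\alpha+|\pi|_\alpha&\le C(|F|_\alpha+|k|_\alpha+\eps^{-\alpha}|Y|_\alpha).\label{e:esta}
\end{align}
\end{proposition}

The proof relies on a Liouville theorem.

\begin{lemma}\label{l:liouville}
Let $D$ be $\R^d$ or a half-space $\{x\cdot\nu<0\}$, and let $\tau\ge0$ and $\kappa\in\R$. Let $\nabla W$ and $\Pi$ vanish at $0$ and have finite $\alpha$-H\"older seminorms on $\overline D$. Suppose that $\Theta:=\Div W\in W^{1,2}_{\rm loc}(\overline D)$ and that, in the weak sense,
\[
\Div(\bbC\nabla W+\Pi I)=0,\qquad-\Delta\Theta=\tau\Pi+\kappa\qquad\text{in }D.
\]
On $\partial D$, suppose that $\partial_\nu\Theta=0$ and that either $W=0$ or $(\bbC\nabla W+\Pi I)\nu=0$. Then $\Pi=0$.
\end{lemma}

\begin{proof}
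If $D=\R^d$, we call all directions tangential. Mollify in the tangential variables, and let $(W_l,\Pi_l,\Theta_l)$ denote a tangential derivative of order $l$ of the result. For $l\ge1$ it solves the same problem with $\kappa=0$. Let $e_l(R)$ be the sum of the norms $\|\nabla W_l\|_{L^2(D\cap B_R)}$ over all these derivatives. Each $e_l$ grows at most polynomially.

By (E3), $\Pi_l$ differs from a constant by at most $Ce_l(R)$ in $L^2(D\cap B_R)$. For $l\ge1$ we estimate this constant by testing $\Pi_l=\partial\Pi_{l-1}$ with a bump function, and obtain
\[
\|\Pi_l\|_{L^2(D\cap B_R)}\le C\big(e_l(R)+R^{-1}e_{l-1}(R)\big).
\]
Let $\eta$ be a cut-off between $B_R$ and $B_{2R}$. If $\tau>0$, then
\[
\tau\int_D\eta^2\Pi_l\Theta_l=\int_D\nabla\Theta_l\cdot\nabla(\eta^2\Theta_l)\ge-\int_D|\nabla\eta|^2\Theta_l^2 .
\]
If $\tau=0$, then $\Theta$, evenly reflected, has constant Laplacian and sublinear growth, so $\Theta=0$. In both cases, testing the first equation with $\eta^2W_l$ and applying Korn's inequality in $D$ to $\eta W_l$ gives
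\[
e_l(R)^2\le C\big(R^{-1}e_{l-1}(2R)\,e_l(2R)+R^{-2}e_{l-1}(2R)^2+R^{-2}e_l(2R)^2\big).
\]
Thus the exponents $\gamma_l:=\limsup_{R\to\infty}\log e_l(R)/\log R$ satisfy $\gamma_l\le\gamma_{l-1}-1$. As $e_l$ is nondecreasing, it vanishes for large $l$. So the mollifications of $\nabla W$ and $\Pi$ are polynomials in the tangential variables. By sublinear growth they do not depend on these variables, and neither do $\nabla W$ and $\Pi$. This settles the case $D=\R^d$.

In the half-space we have $\nabla W=\beta(t)\otimes\nu$ with $t=x\cdot\nu$. The first equation reads $A\beta+\Pi\nu=0$, where the matrix defined by $A\beta:=\bbC(\beta\otimes\nu)\nu$ is positive definite. Hence $\Theta=-\gamma\Pi$ with $\gamma:=\nu\cdot A^{-1}\nu>0$, and
\[
\Theta''=(\tau/\gamma)\Theta-\kappa,\qquad\Theta(0)=\Theta'(0)=0 .
\]
Sublinear growth forces $\kappa=0$ and $\Theta=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:schauder}]
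If $\Gamma=\emptyset$, we subtract from $F$ the skew part of its mean. Then \eqref{e:L1} is unchanged, and it extends to all $v'\in W^{1,2}$.

\noindent{\em Step 1: the $L^2$ theory.} The choice $\varphi=1$ shows that $\pi$ has mean zero, so (E3) gives $\|\pi\|_2\le C(\|\nabla v\|_2+\|F\|_2)$. The choices $v'=v$ and $\varphi=\vartheta$ give
\[
\int_\Om(\bbC\nabla v:\nabla v+\eps^2|\nabla\vartheta|^2)=\int_\Om(F:\nabla v+\eps Y\cdot\nabla\vartheta-\pi k),
\]
and \eqref{e:est2} follows. For fixed $\eps$, the system defines a bounded self-adjoint operator on $V\times W^{1,2}\times L^2$. A general right-hand side differs from ours by a multiple of $\int_\Om\varphi$, which is removed by adding a constant to $\pi$. So the operator is bounded below, and hence invertible.

\noindent{\em Step 2: reductions.} Let $\vartheta'$ solve $\int_\Om(\eps^2\nabla\vartheta'\cdot\nabla\varphi+\vartheta'\varphi)=\eps\int_\Om Y\cdot\nabla\varphi$ for all $\varphi$. On the dilated domain $\eps^{-1}\Om$ this is the same problem with $\eps=1$. Testing there with $e^{-|x-x_0|/2}\vartheta'$ bounds the $L^2$ norm of $\vartheta'$ on each unit ball by $C\|Y\|_\infty$. Local Schauder estimates and scaling back yield
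\[
|\vartheta'|_\alpha+\eps|\nabla\vartheta'|_\alpha\le C\eps^{-\alpha}|Y|_\alpha .
\]
The triple $(v,\vartheta-\vartheta',\pi+\vartheta')$ solves the system with data $(F+\vartheta'I,k+\vartheta',0)$. We may therefore assume that $Y=0$ and, by approximation, that $F$ and $k$ are smooth. The solution is then smooth, as one sees by alternating (E2) with the regularity theory for
\[
-\eps^2\Delta\vartheta=\pi,\qquad\partial_\nu\vartheta=0 .
\]
Let $x_0\in\overline\Om$. Testing this equation with a bump function in $\Om\cap B_\eps(x_0)$ gives the first of the estimates
\begin{equation}\label{e:local}
\|\pi\|_\infty\le C\eps^\alpha([\vartheta]_\alpha+[\pi]_\alpha),\qquad\eps|\nabla\vartheta|_\alpha\le C([\vartheta]_\alpha+[\pi]_\alpha).
\end{equation}
The second follows from the first and the local $C^{1,\alpha}$ estimate for $\vartheta-\vartheta(x_0)$ at scale $\eps$. By (E1), $|v|_{1,\alpha}\le C([\pi]_\alpha+|F|_\alpha)$, and $\vartheta=\Div v-k$. It thus remains to prove that $[\pi]_\alpha\le C(|F|_\alpha+|k|_\alpha)$.

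\noindent{\em Step 3: blow-up.} If this fails, there are $\eps_j$ and solutions with $[\pi_j]_\alpha=1$ and $|F_j|_\alpha+|k_j|_\alpha\to0$. Then $|v_j|_{1,\alpha}\le C$, so $\nabla v_j$ and $\pi_j$ tend to zero uniformly, by \eqref{e:est2} and interpolation. Choose $x_j\neq x_j'$ with
\[
|\pi_j(x_j)-\pi_j(x_j')|\ge\tfrac12r_j^\alpha,\qquad r_j:=|x_j-x_j'| .
\]
Then $r_j\to0$. Passing to a subsequence, let $c_j:=x_j$ if $\dist(x_j,\partial\Om)/r_j\to\infty$, and let $c_j$ be a boundary point nearest to $x_j$ if this ratio is bounded. Set
\begin{align*}
W_j(x)&:=r_j^{-1-\alpha}\big(v_j(c_j+r_jx)-v_j(c_j)-r_j\nabla v_j(c_j)x\big),\\
\Pi_j(x)&:=r_j^{-\alpha}\big(\pi_j(c_j+r_jx)-\pi_j(c_j)\big),
\end{align*}
and define $\Theta_j$ from $\vartheta_j$ in the same way as $\Pi_j$. A subsequence of $(W_j,\nabla W_j,\Pi_j,\Theta_j)$ converges locally uniformly, on $\R^d$ or on a closed half-space, to $(W,\nabla W,\Pi,\Div W)$ with $\Pi\not\equiv0$.

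The limit satisfies the first equation of Lemma~\ref{l:liouville} and its boundary condition. Indeed, the errors caused by the curvature of $\partial\Om$ in subtracting the Taylor polynomials are $O(r_j^{1-\alpha})$. With $\delta_j:=\eps_j/r_j$ we also have
\[
-\delta_j^2\Delta\Theta_j=\Pi_j+\kappa_j,\qquad\partial_\nu\Theta_j=0,
\]
where $|\kappa_j|\le C\delta_j^\alpha$ by \eqref{e:local}. If $\delta_j\to0$, this gives $\Pi=0$. Otherwise we may assume that $\delta_j^{-2}\to\tau$ and $\delta_j^{-2}\kappa_j\to\kappa$. The $\Theta_j$ are then locally bounded in $C^{1,\alpha}$ up to the boundary, and Lemma~\ref{l:liouville} gives $\Pi=0$. Both cases are contradictory.
\end{proof}

\section{Replacement by regular states}\label{s:replace}

Throughout this section, $(u_0,m_0)\in\cA_0$ is a critical point of $\cF_0$ which is smooth on $\overline\Om$. We call a state \emph{regular} if $y$ is a diffeomorphism of $\overline\Om$ onto its image and $u$, $M$, and $\det\nabla y$ belong to $C^{1,\alpha}(\overline\Om)$.

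\begin{proposition}[Replacement]\label{p:replace}
For every $K$ there are $\delta,\eps_0,c,C>0$ with the following property. Let $\eps<\eps_0$ and $(u,m)\in\cA_\eps$, with $\cF_\eps(u,m)\le K$ and $\|M-m_0\|_2<\delta$. Then there is a regular state $(\bar u,\bar m)\in\cA_\eps$ such that $|\det\nabla\bar y|_{1,\alpha}\le C$ and
\begin{gather}
|\bar u-u_0|_{1,\alpha}+|\bar M-m_0|_{1,\alpha}\le C\big(\eps^{1-\alpha}+\|M-m_0\|_q\big),\label{e:close}\\
\cF_\eps(\bar u,\bar m)+c\|u-\bar u\|_{W^{1,2}}^2+c\|M-\bar M\|_2^2\le\cF_\eps(u,m).\label{e:gain}
\end{gather}
\end{proposition}

We first write the energy of regular states in Lagrangian form. Extend maps across $\partial\Om$ by
\[
(\mathcal Ev)(x'+t\nu):=\chi(t)\big(3v(x'-t\nu)-2v(x'-2t\nu)\big),\qquad x'\in\partial\Om,\ t>0,
\]
where $\chi$ is a cut-off with small support that equals $1$ near $0$. The operator $\mathcal E$ is bounded in $C^{1,\alpha}$ and in every $W^{1,r}$. With $F=I+\eps\nabla\mathcal Eu$, define
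\begin{align*}
\mathcal S_\eps(u,n,\psi):={}&\int_\Om n\cdot F^{-T}\nabla\psi-\frac{\mu_0}2\int_{\R^d}a(F)[\nabla\psi,\nabla\psi],\\
\cB_\eps(u,n):={}&\int_\Om\Big(\frac{\Phi(e^{\eps E(n)}F)}{\eps^2}+\frac{a(F)[\nabla n,\nabla n]}{2(\det F)^2}-f\cdot u-h(x+\eps u)\cdot n\Big)+\max_\psi\mathcal S_\eps(u,n,\psi).
\end{align*}
Here $n$ may take any values in $\R^d$. Put $j_\eps(A):=\eps^{-1}(1-1/\det(I+\eps A))$, which extends smoothly to $j_0(A)=\operatorname{tr}A$. In a regular state, $m\circ y=(1-\eps\theta)M$ with $\theta=j_\eps(\nabla u)$. So, if $\eps u$ is small in $C^1$,
\begin{equation}\label{e:lagr}
\cF_\eps(u,m)=\cB_\eps(u,M)+\frac{\eps^2}2\int_\Om a(F)[\nabla\theta,\nabla\theta].
\end{equation}

Let $\mathcal D$ be the space of functionals
\[
(v,\eta)\mapsto\int_\Om(F_1:\nabla v+f_1\cdot v+F_2:\nabla\eta+f_2\cdot\eta),\qquad F_i\in C^\alpha(\overline\Om),\ f_i\in L^q(\Om),
\]
with the quotient norm. We claim that, for $(u,n)$ in a bounded subset of $C^{1,\alpha}$ and $|\eps|$ small, $\cB_\eps(u,n)\in\R$ and $D\cB_\eps(u,n)\in\mathcal D$ are smooth functions of $(\eps,u,n)$, and that $\cB_0=\cF_0$.

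For the local terms this holds because $\Phi(I)=0$ and $D\Phi(I)=0$. By (E4) and a Neumann series, the gradient of the maximizer $\psi$ depends smoothly on $(\eps,u,n)$ with values in $\mathcal P$. The derivative of the maximum is the partial derivative of $\mathcal S_\eps$ at $\psi$. Its exterior part is brought to the form required in $\mathcal D$ by undoing the two reflections in $\mathcal E$. This proves the claim. Direct differentiation gives
\begin{equation}\label{e:F1}
\partial_\eps\cB_\eps|_{\eps=0}=\cF_1 .
\end{equation}

Given $\Lambda\ge0$ and a measurable unit field $M$, we seek $(u,n,\theta,\pi)$, with $u\in w+V$ and $|n|=1$, such that
\begin{gather}
\partial_u\cB_\eps(u,n)[v]+\int_\Om\pi\,Dj_\eps(\nabla u):\nabla v+\frac{\eps^3}2\int_\Om\big(Da(F)\nabla v\big)[\nabla\theta,\nabla\theta]=0,\label{e:S1}\\
\partial_n\cB_\eps(u,n)[\eta]=\Lambda\int_\Om M\cdot\eta,\label{e:S2}\\
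\theta=j_\eps(\nabla u),\qquad\eps^2\int_\Om a(F)[\nabla\theta,\nabla\varphi]=\int_\Om\pi\varphi,\label{e:S3}
\end{gather}
for all $v\in V$, all $\eta\in W^{1,2}(\Om;\R^d)$ with $\eta\cdot n=0$, and all $\varphi\in W^{1,2}(\Om)$. For $\Lambda=0$ these are the Euler--Lagrange equations of \eqref{e:lagr}, that is, the balances of forces and of magnetic torques, and $\pi$ is the multiplier of the Heisenberg constraint. For $\Lambda>0$ they contain the auxiliary field $\Lambda M$.

We use the chart $N(\xi):=(m_0+\xi)/|m_0+\xi|$ on $T:=\{\xi\in W^{1,2}(\Om;\R^d):\xi\cdot m_0=0\}$. The second derivative of $(v,\xi)\mapsto\cF_0(u_0+v,N(\xi))$ at $0$ is the quadratic form
\begin{equation}\label{e:Q}
\cQ(v,\xi)=\int_\Om\big(\bbC(\nabla v+E'\xi):(\nabla v+E'\xi)+|\nabla\xi|^2+B_0\xi\cdot\xi\big)+\mu_0\int_{\R^d}|\nabla\psi_\xi|^2,
\end{equation}
where $E'=DE(m_0)$ and $B_0$ is a smooth matrix field. Hence $\cQ_\Lambda:=\cQ+\Lambda\|\xi\|_2^2$ is coercive on $V\times T$ for all large $\Lambda$. For $\Xi=(v,\xi,\vartheta,\pi)$ with $(v,\xi)\in V\times T$, set
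\[
\|\Xi\|_\eps:=|v|_{1,\alpha}+|\xi|_{1,\alpha}+|\vartheta|_\alpha+\eps|\nabla\vartheta|_\alpha+|\pi|_\alpha .
\]

\begin{lemma}\label{l:ift}
Let $\Lambda\ge0$ be such that $\cQ_\Lambda$ is coercive. There is $r_0\in(0,1]$ with the following property. If $\eps$ and $\Lambda\|M-m_0\|_q$ are small, then \eqref{e:S1}--\eqref{e:S3} has exactly one solution
\[
(u,n,\theta,\pi)=(u_0+v,\,N(\xi),\,\Div u_0+\vartheta,\,\pi)\qquad\text{with }\|\Xi\|_\eps\le r_0 .
\]
It satisfies $\|\Xi\|_\eps\le C(\eps^{1-\alpha}+\Lambda\|M-m_0\|_q)$. If $\Lambda=0$, then also $\|(v,\xi)\|_{W^{1,2}}\le C(\eps+\|\Xi\|_\eps^2)$.
\end{lemma}

\begin{proof}
\noindent{\em The linear problem.} For $\ell\in\mathcal D$, consider \eqref{e:L2} together with
\begin{equation}\label{e:L3}
\cQ_\Lambda[(v,\xi),(v',\xi')]+\int_\Om\pi\Div v'=\ell(v',\xi')\qquad\text{for all }(v',\xi')\in V\times T .
\end{equation}
Step 1 in the proof of Proposition~\ref{p:schauder} applies without change. It gives a unique solution, and
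\begin{equation}\label{e:lin2}
\|(v,\xi)\|_{W^{1,2}}\le C(\|\ell\|_{\mathcal D}+\|k\|_2+\|Y\|_2).
\end{equation}
For $\xi'=0$, equation \eqref{e:L3} has the form \eqref{e:L1} with $|F|_\alpha\le C(\|\ell\|_{\mathcal D}+|\xi|_\alpha)$; here (E1) puts the term of order zero in divergence form. Now take $v'=0$ and $\xi'=\eta-(\eta\cdot m_0)m_0$ with $\eta$ arbitrary. Since $\xi\cdot m_0=0$ and $\partial_\nu m_0=0$,
\[
\int_\Om\nabla\xi:\nabla\big((\eta\cdot m_0)m_0\big)=\int_\Om(2\nabla\xi:\nabla m_0+\xi\cdot\Delta m_0)\,\eta\cdot m_0 .
\]
Hence $\xi$ solves the Neumann problem
\[
\int_\Om\nabla\xi:\nabla\eta=\ell(0,\xi')+\int_\Om\tilde f\cdot\eta,\qquad|\tilde f|\le C(|\nabla v|+|\xi|+|\nabla\xi|+|\nabla\psi_\xi|).
\]
From $\tilde f\in L^2$ we get $\xi\in W^{1,6}\subset C^{1/2}$, so $\nabla v$ is bounded by Proposition~\ref{p:schauder}. Then $\tilde f\in L^6$, so $\xi\in C^1$, and finally $\|\Xi\|_\eps<\infty$. Apply \eqref{e:esta} and (E1). The lower-order terms $|\xi|_\alpha$ and $\|(v,\xi)\|_{W^{1,q}}$ are absorbed by interpolation with \eqref{e:lin2}, and we obtain
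\begin{equation}\label{e:lina}
\|\Xi\|_\eps\le C(\|\ell\|_{\mathcal D}+|k|_\alpha+\eps^{-\alpha}|Y|_\alpha).
\end{equation}

\noindent{\em The fixed point.} In \eqref{e:S2} we write $\eta=DN(\xi)\xi'$ with $\xi'\in T$, which gives all admissible $\eta$. The system then takes the form \eqref{e:L2}, \eqref{e:L3}, where
\[
k=\Div u-j_\eps(\nabla u),\qquad Y=-\eps\nabla\Div u_0-\big((\det F)F^{-1}F^{-T}-I\big)\eps\nabla\theta,
\]
and $\ell=\ell_0+\ell_1+\ell_2$. Here $\ell_0$ comes from the quadratic Taylor remainder, at $0$, of the derivative of $\cF_0(u_0+v,N(\xi))-\Lambda\int_\Om m_0\cdot N(\xi)$. Next, $\ell_1(\xi')=\Lambda\int_\Om(M-m_0)\cdot DN(\xi)\xi'$. Finally, $\ell_2$ collects $D\cB_\eps-D\cB_0$, the term with $\pi(Dj_\eps-I)$, and the last term of \eqref{e:S1}.

Consider these as functions of $\Xi$ on the ball $\|\Xi\|_\eps\le r\le1$, with values in $C^\alpha$ or $\mathcal D$. On this ball $|\eps\nabla\theta|_\alpha\le C$. Thus the size and the Lipschitz constant of $k$, $Y$, and $\ell_2$ are at most $C\eps$, and those of $\ell_1$ are at most $C\Lambda\|M-m_0\|_q$. For $\ell_0$ they are at most $Cr^2$ and $Cr$, respectively. By \eqref{e:lina}, the contraction principle applies for a small fixed $r=r_0$ and gives the bound on $\|\Xi\|_\eps$. The last assertion follows from \eqref{e:lin2}.
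\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:replace}]
Let $\Lambda\geq1$ be large, to be fixed below, and let $\delta$ and $\eps_0$ be small in terms of $\Lambda$ and $K$. Since $|M|=1$, the norm $\|M-m_0\|_q$ is small together with $\delta$. Let $(\bar u,\bar n,\bar\theta,\bar\pi)$ be the solution given by Lemma~\ref{l:ift} for the field $M$ of the given state. Put
\[
\bar y:=id+\eps\bar u,\qquad\bar\rho:=1-\eps\bar\theta=1/\det\nabla\bar y,\qquad\bar m:=(\bar\rho\,\bar n)\circ\bar y^{-1}.
\]
This is a regular state with $\bar M=\bar n$, and only \eqref{e:gain} remains to be proved.

Since $r_0\le1$, the functions $\nabla\bar u$, $\nabla\bar n$, $\nabla\bar\rho$, $\bar\pi$, and the gradient of the maximizer $\bar\psi$ are bounded \emph{independently of $\Lambda$}. Accordingly, the constants $c$ and $C$ below do not depend on $\Lambda$.

Apply Lemma~\ref{l:trunc} to $(u,m)$ with a fixed small $\lambda$. Let $v:=u-\bar u$, and let $\sigma$ and $\zeta$ be the extensions to $\Om$ of $\rho-\bar\rho$ and $n-\bar n$. Both are bounded by $C$. Define
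\[
D_1:=\frac1{\eps^{2}}\int_\Om g(\eps|\nabla v|),\qquad D_2:=\int_U(|\nabla\sigma|^2+|\nabla\zeta|^2),\qquad D_3:=\|M-\bar n\|_2^2,
\]
and $D:=D_1+D_2+D_3$. Where $|\nabla y-I|>\lambda/2$, we have $|\nabla y-I|\le2\eps|\nabla v|$. Hence
\begin{equation}\label{e:bad}
\int_{\Om\setminus G}(1+\eps|\nabla v|)^p\le C\eps^2D_1 .
\end{equation}
Almost everywhere on $G$,
\begin{equation}\label{e:good}
\nabla z-\nabla\bar y=\eps\nabla v,\qquad\zeta=M-\bar n,\qquad\sigma=-\eps Dj_\eps(\nabla\bar u):\nabla v+O(\eps^2|\nabla v|^2).
\end{equation}
Consequently, $\|\sigma\|_2^2\le C\eps^2D_1$ and $\|(\sigma,\zeta)\|_{W^{1,2}(\Om)}^2\le CD$. We now estimate from below the increment of each energy term from $(\bar u,\bar m)$ to $(u,m)$.

\noindent{\em Step 1: elastic energy.} Let $H:=e^{\eps E(M)}\nabla y$, $\bar H:=e^{\eps E(\bar n)}\nabla\bar y$, and $Z:=H-\bar H$. Then $|\bar H-I|\le C\eps$, and we claim that
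\begin{equation}\label{e:bregman}
\Phi(H)-\Phi(\bar H)-D\Phi(\bar H):Z\ge c\,g\big(\dist(I+Z,SO(d))\big)-C\eps|Z|^2 .
\end{equation}
If $|Z|$ is below a small fixed constant, the left-hand side equals $\int_0^1(1-t)D^2\Phi(\bar H+tZ)[Z,Z]\d t$, which is at least $\Phi(I+Z)-C\eps|Z|^2$. For larger $|Z|$, we use $\Phi(\bar H)\le C\eps^2$, $|D\Phi(\bar H)|\le C\eps$, and $\Phi(H)\ge c\,g(\dist(I+Z,SO(d)))-C\eps^2$. This proves \eqref{e:bregman}.

Now $|Z-\eps\nabla v|\le C\eps(\eps|\nabla v|+|M-\bar n|)$. Also, $Z$ differs from its linear part in $(\nabla v,M-\bar n)$ by at most $C\eps|M-\bar n|(\eps|\nabla v|+|M-\bar n|)$. We integrate \eqref{e:bregman} and apply Lemma~\ref{l:rigidity} to $\eps v$; if $\Gamma=\emptyset$, its hypothesis holds by \eqref{e:apriori}. It follows that the elastic increment exceeds the derivative of the elastic term of $\cB_\eps$ in the direction $(v,M-\bar n)$ by at least $cD_1-CD_3$.

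\noindent{\em Step 2: magnetostatic energy and loads.} Let $\tilde u:=\eps^{-1}(z-id)|_\Om$. For small $\lambda$, the map $\tilde y:=id+\eps\mathcal E\tilde u$ is a bi-Lipschitz homeomorphism of $\R^d$, and it equals $y$ on $G$. The Lipschitz function $\varphi=\bar\psi\circ\tilde y^{-1}$ in \eqref{e:dual} gives
\[
\frac{\mu_0}2\int_{\R^d}|\nabla\psi_m|^2\ge\mathcal S_\eps(\tilde u,M,\bar\psi)-C|\Om\setminus G| .
\]
We expand $\mathcal S_\eps(\cdot,\cdot,\bar\psi)$ at $(\bar u,\bar n)$. The remainder is at most $C(\eps^2\|\tilde u-\bar u\|_{W^{1,2}}^2+D_3)$. By \eqref{e:bad},
\[
\eps\|\tilde u-u\|_{W^{1,1}}+\eps^2\|\tilde u-u\|_{W^{1,2}}^2\le C\eps^2D_1 .
\]
Hence the magnetostatic increment is at least the corresponding derivative in the direction $(v,M-\bar n)$, minus $C(\eps^2D_1+D_3)$. By Taylor's formula, the same holds for the Zeeman and loading terms.

\noindent{\em Step 3: exchange energy.} The density
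\[
\mathsf e(F,\rho,P,Q):=\tfrac12a(F)[P,P]+\tfrac12\rho^2a(F)[Q,Q]
\]
is a uniformly positive quadratic form in $(P,Q)$ for $F$ near $I$ and $\rho\in[\frac12,2]$, with smooth coefficients. Let bars denote values at $(\nabla\bar y,\bar\rho,\nabla\bar\rho,\nabla\bar n)$. Expansion and Young's inequality give, on $U$,
\begin{align*}
\mathsf e(\nabla z,\rho,\nabla\rho,\nabla n)\ge{}&\bar{\mathsf e}+\bar{\mathsf e}_F:(\nabla z-\nabla\bar y)+\bar{\mathsf e}_\rho\sigma+\bar{\mathsf e}_P\cdot\nabla\sigma+\bar{\mathsf e}_Q:\nabla\zeta\\
&+c(|\nabla\sigma|^2+|\nabla\zeta|^2)-C(|\nabla z-\nabla\bar y|^2+\sigma^2).
\end{align*}
We integrate over $U$, insert \eqref{e:good}, and extend the integrals of the terms in the first line to $\Om$. By \eqref{e:bad}, the error is at most
\[
C\eps^2D_1+C|\Om\setminus G|^{1/2}\|(\sigma,\zeta)\|_{W^{1,2}(\Om)}\le C\eps D .
\]
Moreover, \eqref{e:S3} with $\varphi=\sigma$, together with \eqref{e:bad} and \eqref{e:good}, yields
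\[
\int_\Om\bar{\mathsf e}_P\cdot\nabla\sigma=-\frac1\eps\int_\Om\bar\pi\sigma=\int_\Om\bar\pi\,Dj_\eps(\nabla\bar u):\nabla v+O(\eps D_1).
\]
By Lemma~\ref{l:trunc}(4), the exchange increment is therefore at least
\[
\int_\Om\big(\eps\bar{\mathsf e}_F+(\bar\pi-\eps\bar{\mathsf e}_\rho)Dj_\eps(\nabla\bar u)\big):\nabla v+\int_\Om\bar{\mathsf e}_Q:\nabla\zeta+cD_2-C\eps D .
\]

\noindent{\em Step 4: conclusion.} The terms linear in $v$ from Steps 1--3 add up to the left-hand side of \eqref{e:S1}, so they cancel. In the terms linear in $M-\bar n$ we replace $M-\bar n$ by $\zeta$, at a cost of $C|\Om\setminus G|$. Thus
\[
\cF_\eps(u,m)-\cF_\eps(\bar u,\bar m)\ge\partial_n\cB_\eps(\bar u,\bar n)[\zeta]+c(D_1+D_2)-CD_3-C\eps D .
\]
Write $\zeta=\zeta^\perp+s\bar n$ with $s:=\zeta\cdot\bar n$. Since $|\bar n|=1$, no derivative of $s$ occurs in $\partial_n\cB_\eps(\bar u,\bar n)[s\bar n]$, and this quantity is bounded by $C\|s\|_1$. On $G$ we have
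\[
s=-\tfrac12|\zeta|^2,\qquad M\cdot\zeta^\perp=|\zeta|^2-\tfrac14|\zeta|^4 .
\]
By the Sobolev inequality, $\int_G|\zeta|^4\le C\|M-\bar n\|_4^2D$. Using \eqref{e:S2} with $\eta=\zeta^\perp$, we arrive at
\[
\cF_\eps(u,m)-\cF_\eps(\bar u,\bar m)\ge c(D_1+D_2)+(\Lambda-C)D_3-C\Lambda\big(\eps+\|M-\bar n\|_4^2\big)D .
\]
First fix $\Lambda\ge C+c$ such that $\cQ_\Lambda$ is coercive. Then choose $\delta$ and $\eps_0$ so small that the last term is at most $cD/2$ in absolute value. Since $\|v\|_{W^{1,2}}^2\le CD_1$, this proves \eqref{e:gain}.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

We begin with the case without Bloch points.

\begin{proof}[Proof of Theorem~\ref{t:dichotomy}{\rm(i)}]
By Proposition~\ref{p:limit}, $(u_0,m_0)$ is smooth. For small $\eps$, Proposition~\ref{p:replace} applies to $(u_\eps,m_\eps)$ with $K=s_0+1$. Minimality and \eqref{e:gain} force $u_\eps=\bar u$ and $M_\eps=\bar M$, so the minimizer is regular. The right-hand side of \eqref{e:S2} then vanishes, and the equations hold with $\Lambda=0$. The estimate follows from \eqref{e:close} by interpolating $L^q$ between $L^2$ and $C^{1,\alpha}$.
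\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:existence}]
The magnetizations occurring in $\cK$ form a compact subset of $L^2$. Cover it by finitely many of the balls $\{\|M-m_0\|_2<\delta\}$ given by Proposition~\ref{p:replace} for $K=s_0+1$. By Proposition~\ref{p:compact}, if $\eps$ is small, then every state with $\cF_\eps\le s_\eps+\eps$ has $M$ in one of these balls.

Fix such an $\eps$. Replacing the terms of a minimizing sequence, we obtain a minimizing sequence of regular states for which $u$, $M$, and $\det\nabla y$ are bounded in $C^{1,\alpha}$ by a constant independent of $\eps$. A subsequence of these functions converges in $C^{1,\alpha/2}$. The limit is a regular state, and its energy is $s_\eps$ by \eqref{e:lagr}. As before, every minimizer coincides with its replacement.

Let $(u,n)\in\cK$. The regular state with displacement $u$ and $M=n$ gives $s_\eps\le s_0+\eps\cF_1(u,n)+O(\eps^2)$, by \eqref{e:lagr} and \eqref{e:F1}. Conversely, let minimizers converge as in \eqref{e:conv}. By Theorem~\ref{t:dichotomy}(i) they converge in $C^{1,\alpha}$, and so
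\[
s_\eps\ge\cB_\eps(u_\eps,M_\eps)=\cF_0(u_\eps,M_\eps)+\eps\cF_1(u_0,m_0)+o(\eps)\ge s_0+\eps\cF_1(u_0,m_0)+o(\eps).
\]
The two bounds prove the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rate}]
Lemma~\ref{l:ift} now applies with $\Lambda=0$; let $r_0$ be the corresponding radius. If $\eps$ and $\|M-m_0\|_2$ are small, a minimizer coincides with its replacement. It therefore solves \eqref{e:S1}--\eqref{e:S3} with $\Lambda=0$ and $\|\Xi\|_\eps\le r_0$. This gives uniqueness and $\|\Xi\|_\eps\le C\eps^{1-\alpha}$. The last assertion of Lemma~\ref{l:ift}, used with $\alpha=\frac12$, gives the rate in $W^{1,2}$.
\end{proof}

We turn to Bloch points. Let $d=3$, and let $\mathcal O\subset\{\det F>0\}$ be an open set on which $\Phi$ is finite and locally Lipschitz. The next lemma shows that bounded strain forces the magnetization to be continuous. It does not require $\eps$ to be small.

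\begin{lemma}\label{l:cont}
Let $(u,m)$ minimize $\cF_\eps$, and let $B\Subset\Om$ be a ball with $y(B)\cap y(\partial\Om)=\emptyset$. Suppose that $H:=e^{\eps E(M)}\nabla y$ lies in a compact subset of $\mathcal O$ a.e.\ in $B$. Then $y(B)$ is open and $m\in W^{2,2}_{\rm loc}(y(B))$.
\end{lemma}

\begin{proof}
In this proof, constants may depend on $\eps$ and on the state. The map $y|_B$ has bounded distortion, so it is open by Reshetnyak's theorem. Being a.e.\ injective, it is a quasiconformal homeomorphism, and its inverse is locally Lipschitz because $(\nabla y)^{-1}$ is bounded; see \cite{HenKos}. By a.e.\ injectivity, only a null subset of $\Om\setminus B$ is mapped into $y(B)$. By \eqref{e:heis}, $c\le|m|\le C$ on $y(B)$. Fix a ball $B'\Subset B$.

\noindent{\em Changing the direction.} Let $A\in W^{1,2}\cap L^\infty$ be a skew-symmetric matrix field with compact support in $y(B')$. The states $(u,e^{tA}m)$ are admissible. For small $t$, all terms other than the exchange energy change by at most $C|t|\,\|A\|_{L^2}$. Minimality, for both signs of $t$, gives
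\begin{equation}\label{e:rot}
\Big|\int\nabla m:\nabla(Am)\Big|\le C\|A\|_{L^2}.
\end{equation}

\noindent{\em Changing the length.} Let $X\in C_c^\infty(B';\R^3)$ and $\tau_t:=id+tX$. Put $y_t:=y\circ\tau_t^{-1}$, and let $m_t:=\big((\det\nabla\tau_t)\circ y^{-1}\big)m$ on $y(B)$ and $m_t:=m$ elsewhere. Then $M_t\circ\tau_t=M$, so this state is admissible for small $t$. If $\Gamma=\emptyset$, we also translate it, by at most $C|t|\,\|X\|_1$, to restore the mean of $u$.

Its elastic energy is $\eps^{-2}\int_\Om\Phi(H(\nabla\tau_t)^{-1})\det\nabla\tau_t$. Hence all terms other than the exchange energy change by at most $C|t|\,\|\nabla X\|_2$. By minimality and (E3),
\begin{equation}\label{e:len}
\Big|\int\nabla m:\nabla\big((\varphi\circ y^{-1})m\big)\Big|\le C\|\varphi\|_2
\end{equation}
for all $\varphi\in C_c^\infty(B')$ of mean zero. The restriction on the mean is removed by subtracting a multiple of one fixed function and enlarging $C$. By mollification, \eqref{e:len} extends to all $\varphi\in W^{1,2}\cap L^\infty$ with compact support in $B'$.

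Every $\eta\in C_c^\infty(y(B');\R^3)$ can be written as $\eta=Am+(\varphi\circ y^{-1})m$, with
\[
A=\frac{\eta\otimes m-m\otimes\eta}{|m|^2},\qquad\varphi=\frac{\eta\cdot m}{|m|^2}\circ y .
\]
So \eqref{e:rot} and \eqref{e:len} give $|\int\nabla m:\nabla\eta|\le C\|\eta\|_{L^2}$. This means that $\Delta m\in L^2(y(B'))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dichotomy}{\rm(ii)}]
We may shrink $r$ so that $b$ is the only Bloch point in $B:=B_r(b)$. It suffices to show that there is no compact set $\mathcal C\subset\mathcal O$ such that $\nabla y_\eps\in\mathcal C$ a.e.\ in $B$ along a subsequence. The two assertions then follow by taking for $\mathcal O$ a small neighbourhood of $SO(3)$ and the set $\{\det F>0\}$, respectively.

Suppose that such a set exists. Since $y_\eps\to id$ uniformly, for small $\eps$ Lemma~\ref{l:cont} applies and $y_\eps(B)\supset B_{r/2}(b)$. On $B_{r/2}(b)$, the map $m_\eps$ is thus continuous, and $|m_\eps|\ge c$ with $c>0$ depending only on $\mathcal C$. By Proposition~\ref{p:compact}, the continuous maps $n_\eps:=m_\eps/|m_\eps|$ converge to $m_0$ strongly in $W^{1,2}(B_{r/2}(b))$.

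By Fubini's theorem, a subsequence converges strongly in $W^{1,2}(\partial B_s(b))$ for some $s<r/2$. The degree on this sphere, which is given by
\[
\frac1{4\pi}\int_{\partial B_s(b)}n\cdot(\partial_1n\times\partial_2n)
\]
in an oriented orthonormal tangent frame, passes to the limit. It is $0$ for $n_\eps$, which is continuous in the ball, and $\pm1$ for $m_0$, by Proposition~\ref{p:limit}. This is a contradiction.
\end{proof}

We conclude by showing that both alternatives occur.

\begin{proof}[Proof of Proposition~\ref{p:examples}]
Minimizing in $u$, we have $\min_u\cF_0(u,m)=\frac12\|\nabla m\|_2^2-\int_\Om h\cdot m+\mathcal R(m)$. The term $\mathcal R$ is independent of $h$ and is Lipschitz continuous on unit fields with respect to the $L^2$ norm. Let $m^t$ be a minimizer.

Let $h=te$. Comparison with the constant $e$ gives $\|\nabla m^t\|_2^2+t\|m^t-e\|_2^2\le C\|m^t-e\|_2$, and hence $\|\nabla m^t\|_2^2\le C/t$. At a Bloch point, $r^{-1}\int_{B_r}|\nabla m^t|^2\to8\pi$ as $r\to0$. The monotonicity formula, obtained by using homogeneous extensions of the reflected map in \eqref{e:almost} (see \cite[Section 3]{Huber}), would then give
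\[
8\pi\le C\big(r^{-1}\|\nabla m^t\|_2^2+r^{3/2}+tr^2\big)
\]
for all $r$ below a constant depending only on $\Om$. This fails for $r=t^{-2/3}$ and large $t$.

Let $h=t(x-x_0)$ and $n:=(x-x_0)/|x-x_0|$. Comparison with $n$ gives
\[
\|\nabla m^t\|_2^2+t\int_\Om|x-x_0|\,|m^t-n|^2\le\|\nabla n\|_2^2+C\|m^t-n\|_2 .
\]
Hence $m^t\to n$ as $t\to\infty$, first in $L^2$ and then strongly in $W^{1,2}$. Since $n$ has degree $1$ on small spheres around $x_0$, the argument of the preceding proof shows that $m^t$ is not continuous for large $t$.
\end{proof}

\end{document}
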